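\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{corA}{Corollary A1}
\newtheorem*{corB}{Corollary A2}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complete hypercontractivity and partition functions]
{Completely bounded hypercontractive norms\\ and planar partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section*{Introduction}

Hypercontractive estimates bound the norm of a linear map from $L_p$ to $L_q$
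for $p<q$. The model example is Bonami's $L_2\to L_4$ inequality for the noise
operator on the discrete cube \cite{Bo}, and the problem of computing $2\to4$
norms has become a central one in complexity theory \cite{BBH}. When the map acts
on one part of a larger quantum system, the relevant quantity is the completely
bounded norm. For a linear map $\Phi:M_n\to M_n$ it is given by
$$\|\Phi\|_{cb,p\to q}=\sup_{D\ge1}\|\Phi\|_{D,p\to q},\qquad
\|\Phi\|_{D,p\to q}=\big\|id\ten\Phi:M_D(S_p^n)\to M_D(S_q^n)\big\|,$$
where the Schatten classes carry Pisier's operator space structure \cite{P2}.
For $p\le q$ these norms are multiplicative under tensor products \cite{DJKR}.
They have been applied to local transformations of bipartite states \cite{DB} and
to logarithmic Sobolev inequalities \cite{BK}.

The supremum over $D$ makes them hard to evaluate. It is not even clear that an
algorithm can approximate them, since similar suprema are uncomputable by
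$\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. Kochanowski, Fawzi and Rouz\'e
\cite{KFR} proved that $\|\Phi\|_{cb,p\to q}$ is computable in polynomial time
in the following cases:
\begin{itemize}
\item[$\bullet$] $\Phi$ is arbitrary, and $p=1$ or $q=\infty$,
\item[$\bullet$] $\Phi$ is completely positive and $p\ge q$.
\end{itemize}
They left open the complexity at every point of the hypercontractive range
$1<p<q<\infty$, both for general and for completely positive maps, see
\cite[Figure~1]{KFR}. As far as we know, no algorithm and no bound on the
dimension $D$ needed for a given accuracy was available at any point of that
range.

We solve the computability problem for the $2\to4$ norm and several others, by
identifying them with partition functions of planar lattice models. Set
$$T_{ijkl}=\tr\big(\Phi(e_{ij})e_{kl}\big)$$
and draw this array as a unit square with the indices $i,j,k,l$ on consecutive
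sides. Fill an $m\times m$ square by reflecting this tile repeatedly in its sides,
conjugating the entries at each reflection. Multiply the $m^2$ arrays and sum over
the indices on the interior edges. This gives an array $T^{[m]}$ indexed by the
boundary edges. Let $Z_m(\Phi)$ be the sum of the squared moduli of its entries.

\begin{theoA}
Let $\Phi:M_n\to M_n$ be linear and let $m$ be a power of $2$. Then
$$\|\Phi\|_{cb,\frac43\to4}\ \le\ Z_m(\Phi)^{\frac1{2m^2}}\ \le\
n^{\frac2m}\,\|\Phi\|_{n^{2m},\frac43\to4}.$$
Moreover, if $\Phi^*$ is the Hilbert--Schmidt adjoint,
$$\|\Phi\|_{cb,\frac43\to4}=\lim_{m}Z_m(\Phi)^{\frac1{2m^2}}
\quad\mbox{and}\quad
\|\Phi\|_{cb,2\to4}=\lim_{m}Z_m(\Phi\Phi^*)^{\frac1{4m^2}}.$$
\end{theoA}

The reason is geometric. For $p\le2\le q$, a change of density attaches to the
cb-norm a Euclidean quadrilateral whose angles are determined by $p$ and $q$. For
completely positive maps it may be replaced by the triangle with angles $\pi/p'$,
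$\pi/q$ and $\pi(1/p-1/q)$, where $p'$ is the conjugate index. Gluing such a figure
to its mirror image squares the norm. If the reflections tile the plane, we obtain
large tiles whose norm is known up to a factor exponential in the perimeter, and
this is negligible compared with the area. Besides the square, we can treat all
three Euclidean triangle groups.

\begin{theoB}
Let $\Phi:M_n\to M_n$ be linear, $n\ge2$, and assume one of the following:
\begin{itemize}
\item[i)] $(p,q)$ is $(2,4)$, $(\frac43,2)$, $(\frac43,4)$, $(2,6)$ or
$(\frac65,2)$.
\item[ii)] $\Phi$ is completely positive and $(p,q)$ is $(2,3)$, $(\frac32,2)$,
$(\frac32,3)$, $(\frac32,6)$ or $(\frac65,3)$.
\end{itemize}
Then, for $0<\eps<1$, there is $D\le n^{O(\eps^{-1}\log n)}$ such that
$$\|\Phi\|_{cb,p\to q}\le(1+\eps)\,\|\Phi\|_{D,p\to q}.$$
If $\Phi$ has Gaussian rational coefficients, its cb-norm can be computed within a
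factor $1+\eps$ in deterministic time $n^{O(\eps^{-1}\log n)}$ times a polynomial in
the input length. For fixed $\eps$, it can be computed within a factor $n^\eps$ in
polynomial time.
\end{theoB}

The algorithms of \cite{KFR} reach inverse polynomial precision in polynomial time.
Unless $\mathrm P=\mathrm{NP}$, this is impossible along a whole curve of
hypercontractive exponents.

\begin{theoC}
For each fixed $1<p<2$, it is $\mathrm{NP}$-hard to compute
$\|\Phi\|_{cb,p\to p'}$ for general linear maps within a factor
$1+1/\mathrm{poly}(n)$.
\end{theoC}

Thus the $\frac43\to4$ problem is $\mathrm{NP}$-hard and has a quasi-polynomial
approximation scheme. We do not settle the entire range. In particular,
computability remains open for the hypercontractive exponents not listed in
Theorem B.

Theorem A also determines sharp constants. Let $P_r$ be the noise operator on
$\{\pm1\}^k$ with uniform probability, which multiplies Walsh functions of degree
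$d$ by $r^d$. Bonami's inequality says that $P_r:L_2\to L_4$ has norm $1$ for
$0\le r\le1/\sqrt3$. Its cb-norm is given by Onsager's solution of the Ising model.

\begin{corA}
For $0\le r<1$, the logarithm of $\|P_r:L_2\to L_4\|_{cb}$ equals
$$\frac{k}{32\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\log\Big[(1+r^4)^2-2r^2(1-r^4)(\cos s+\cos t)\Big]\,ds\,dt.$$
\end{corA}

Next, let $\Delta_r(X)=rX+(1-r)\tr(X)1/n$ be the depolarizing channel and equip
$M_n$ with its normalized trace. Let
$$\psi_Q(\beta)=\lim_V\frac1{|V|}\log\sum_{\sigma\in[Q]^V}
\exp\Big(\beta\sum_{u\sim v}\delta_{\sigma_u\sigma_v}\Big)$$
be the pressure of the $Q$-state Potts model, where $V$ runs over growing boxes in
$\mathbb Z^2$.

\begin{corB}
If $0\le r<1$ and $e^\beta=1+rn^2/(1-r)$, then
$$\big\|\Delta_r:L_{4/3}(M_n)\to L_4(M_n)\big\|_{cb}
=\frac{1-r}{n}\,\exp\Big(\frac12\psi_{n^2}(\beta)\Big).$$
For $n\ge3$, this function of $r$ is not differentiable at $r=1/(n+1)$.
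\end{corB}

Several ideas in the proofs come from earlier work. The change of density is in the
spirit of Maurey \cite{Mau} and of Pisier's work on $OH$ \cite{P1,P2}. The
variational expression in Section \ref{S1} is akin to Baxter's corner transfer
matrix ansatz \cite{Ba}. Repeated Cauchy--Schwarz inequalities across mirrors are
the mechanism of chessboard estimates \cite{FILS}, and reflection symmetry is known
to make lattice entropies computable \cite{F}. The new point is that these
variational problems are exactly cb-norms, and that the reflection inequalities for
them are identities.

\section{Polygon norms}\label{S1}

\subsection{Admissible families}

From now on traces are not normalized. Let $\B(g)$ denote the unit ball of the
Schatten class $S_{1/g}$, so that $\B(0)$ is the set of contractions. In $M_D$ we
have $\B(g)\B(h)=\B(g+h)$. For a finite family of matrices $x=(x_i)$, write
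$\|x\|_2^2=\sum_i\|x_i\|_2^2$. We call $x$ \emph{admissible} if the map
$$\Theta_x:s\mapsto\sum\nolimits_ix_isx_i^*$$
is a contraction on $S_2$. This describes the unit ball of $M_D(OH)$, but we allow
rectangular matrices too. If $x$ and $y$ are admissible, then each $x_i$ is a
contraction and the families $(x_i^*)_i$ and $(x_iy_j)_{i,j}$ are admissible.
Multiplication by fixed contractions preserves admissibility. Since
$\|axb\|_2^2=\tr(a^*a\,\Theta_x(bb^*))$, every admissible family satisfies
\begin{equation}\label{oh}
\|axb\|_2\le1\quad\mbox{for}\quad a,b\in\B(1/4).
\end{equation}
We also need the Schur test: $x$ is admissible if there are positive definite
matrices $a,b$ with $\Theta_x(b)\le a$ and $\Theta_x^*(a)\le b$. Indeed,
$\Theta_x^*\Theta_x$ preserves positivity and sends $b$ below $b$, so its powers
are bounded. Being self-adjoint on $S_2$, it is a contraction.

\subsection{Change of density}

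A family $f=(f_{ij})_{i\in I,j\in J}$ in $M_D$ is regarded as a block matrix, with
Schatten norm $\|f\|_p$. Elements of $M_D$ multiply it block by block.

\begin{lemma}\label{density}
Let $1<p\le2$ and $0\le h\le\frac14$. The following are equivalent:
\begin{itemize}
\item[i)] $\|\alpha f\beta\|_p\le1$ for all $\alpha,\beta\in\B(\frac14-h)$.
\item[ii)] $f_{ij}=a\,x_i\,d\,y_j\,b$ with $x,y$ admissible, $a,b\in\B(h)$ and
$d\in\B(\frac1p-\frac12)$.
\end{itemize}
In {\rm ii)} we may take $a,b$ of size $D$ and $d$ of size $\min(|I|,|J|)D$.
\end{lemma}

\begin{proof}
Assume ii) and write $d=d'd''$ with both factors in $\B(\frac1{2p}-\frac14)$. Then
$\alpha f\beta$ is the product of the column $X=(\alpha ax_id')$ and the row
$Y=(d''y_jb\beta)$. By \eqref{oh},
$$\|X\|_{2p}=\sup\big\{\|Xs\|_2:\ s\in\B(\tfrac12-\tfrac1{2p})\big\}\le1.$$
The same bound holds for $Y$, and i) follows from H\"older's inequality.

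Assume i) and put $1/r=\frac14-h$. We first suppose that $2p<r<\infty$. Given
$\eps>0$, maximize
$$\tfrac1p\|\alpha f\beta\|_p^p+\eps\log|\det(\alpha\beta)|
-\tfrac1r\big(\|\alpha\|_r^r+\|\beta\|_r^r\big)$$
over invertible $\alpha,\beta\in M_D$. This function tends to $-\infty$ at infinity
and near singular pairs. Hence it has a maximizer, which by polar decomposition
may be taken positive definite. Write the singular value decomposition as
$$\alpha f_{ij}\beta=u_i\,\omega^{1/p}v_j^*,\qquad
\sum\nolimits_iu_i^*u_i=\sum\nolimits_jv_j^*v_j=1,$$
where $\omega$ is positive definite of size at most $\min(|I|,|J|)D$. Put
$\rho=\alpha^r$ and $\sigma=\beta^r$. Differentiating along $e^{tH}\alpha$ and
$\beta e^{tH}$ for Hermitian $H$ gives
\begin{equation}\label{marg}
\rho=\eps1+\sum\nolimits_iu_i\omega u_i^*,\qquad
\sigma=\eps1+\sum\nolimits_jv_j\omega v_j^*.
\end{equation}
Let $x_i=\rho^{-1/4}u_i\omega^{1/4}$ and $y_j=\omega^{1/4}v_j^*\sigma^{-1/4}$. Then
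$\Theta_x(\omega^{1/2})\le\rho^{1/2}$ and $\Theta_x^*(\rho^{1/2})=\omega^{1/2}$. So
$x$ is admissible by the Schur test, and similarly so is $y$. Moreover,
$$f_{ij}=\rho^h\,x_i\,\omega^{\frac1p-\frac12}\,y_j\,\sigma^h.$$
With $w=\tr\omega$ we have $\tr\rho=\tr\sigma=w+\eps D$, and i) gives
$w\le(w+\eps D)^{2p/r}$. Thus $\limsup_{\eps\to0}w\le1$, and ii) follows by
compactness.

If $r=\infty$, take $\alpha=\beta=1$, define $\rho,\sigma$ by \eqref{marg}, and
argue in the same way. The only case left is $p=2$, $h=0$. Here $D^{-2h'}f$
satisfies i) with any small parameter $h'>0$, and we let $h'\to0$.
\end{proof}

We record two cases with $p=2$. The first is Pisier's identity $OH\ten_hOH=OH$
\cite{P1}.
\begin{itemize}
\item[a)] Every admissible family $(z_{ij})$ in $M_D$ factors as $z_{ij}=x_iy_j$,
with $x,y$ admissible and inner dimension $\min(|I|,|J|)D$.
\item[b)] A family $(\xi_i)$ in $M_D$ has the form $ax_ib$, with $x$ admissible in
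$M_D$ and $a,b\in\B(h)$, if and only if $\|\alpha\xi\beta\|_2\le1$ for all
$\alpha,\beta\in\B(\frac14-h)$.
\end{itemize}

\subsection{Tiles}

A \emph{tile} is a finite complex array $T=(T_{i_1\ldots i_k})$ together with weights
$g_1,\ldots,g_k\in[0,\frac12]$ of sum $1$. We picture a polygon with the index $i_s$
on the $s$-th side, followed by a corner of exterior angle $2\pi g_s$. Define
\begin{equation}\label{N}
N^D(T)=\max\Big|\sum T_{i_1\ldots i_k}
\tr\big(x^1_{i_1}d_1\,x^2_{i_2}d_2\cdots x^k_{i_k}d_k\big)\Big|,
\qquad N(T)=\sup_DN^D(T),
\end{equation}
where the $x^s$ are admissible families in $M_D$ and $d_s\in\B(g_s)$. These norms
increase with $D$. They are invariant under cyclic relabelling of the polygon, and
under reversing its orientation while conjugating $T$. We have
\begin{equation}\label{crude}
\max|T_{i_1\ldots i_k}|\le N^1(T)\le N(T)\le\|T\|_2.
\end{equation}
For the first inequality take coordinate vectors. For the last, the sum of the
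squared moduli of the traces in \eqref{N} is
$$\tr\prod_{s=1}^k\Big[\Big(\sum\nolimits_ix_i^s\ten\overline{x_i^s}\Big)
\big(d_s\ten\overline{d_s}\big)\Big],$$
which is at most $1$ by H\"older's inequality.

A corner of weight $0$ is called flat. Its two sides may be \emph{merged} into one
side indexed by pairs.

\begin{lemma}\label{merge}
Let $T'$ be obtained from $T$ by merging disjoint pairs of sides at flat corners.
If each of these sides has at most $n$ indices, then
$$N^D(T)\le N^D(T')\le N^{nD}(T).$$
\end{lemma}

\begin{proof}
The family $(x_idy_j)$ is admissible when $x,y$ are admissible and $d$ is a
contraction. This gives the first inequality. For the second, factor the family on
each merged side by a) and pad all matrices with zeros.
\end{proof}

\begin{proposition}\label{cb}
Let $1<p\le2\le q<\infty$ and $\gamma=\frac1p-\frac1q$. Give the array
$T_{ijkl}=\tr(\Phi(e_{ij})e_{kl})$ the weights
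$$\Big(\frac1p-\frac12,\ \frac{1-\gamma}2,\ \frac12-\frac1q,\
\frac{1-\gamma}2\Big).$$
Then $N(T)=\|\Phi\|_{cb,p\to q}$ and $N^D(T)\le\|\Phi\|_{D,p\to q}$.
\end{proposition}

\begin{proof}
We use the following results from \cite[Theorem 1.5, Lemma 1.7 and Theorem
4.5]{P2}, see also \cite{DJKR}. The norm $L_D$ of
$id\ten\Phi:S_2^D(S_p^n)\to S_2^D(S_q^n)$ satisfies
$$L_D\le\|\Phi\|_{D,p\to q},\qquad\sup\nolimits_DL_D=\|\Phi\|_{cb,p\to q}.$$
The norm of $f$ in $S_2^D(S_p^n)$ is the supremum of $\|\alpha f\beta\|_p$ over
$\alpha,\beta\in\B(\frac1{2p}-\frac14)$. The unit ball of $S_2^D(S_q^n)$ consists of
the products $\alpha F\beta$ with $\|F\|_q\le1$ and
$\alpha,\beta\in\B(\frac14-\frac1{2q})$.

By trace duality, $L_D$ is therefore the supremum of
$$\big|\tr\big((id\ten\Phi)(f)\,G\big)\big|
=\Big|\sum T_{ijkl}\tr(f_{ij}G_{kl})\Big|,$$
where $f$ satisfies Lemma \ref{density} i) with exponent $p$ and $h=\frac1{2p'}$,
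and $G$ satisfies it with exponent $q'$ and $h'=\frac1{2q}$. Factor
$f_{ij}=ax_id_1y_jb$ and $G_{kl}=a'z_kd_3w_lb'$. Since $h+h'=(1-\gamma)/2$, we obtain
an expression as in \eqref{N}, with $d_2=ba'$ and $d_4=b'a$. Hence $L_D\le N(T)$.
Conversely, any $d_2,d_4\in\B(h+h')$ factor in this way, so $N^D(T)\le L_D$.
\end{proof}

\section{Key reflection identities}\label{S2}

\subsection{Reflection in one side}

Suppose that the weights $g_k,g_1$ at the ends of the first side of $T$ are at least
$\frac14$. Gluing $T$ to its mirror image along that side gives the tile
$$(\R T)_{i_2\ldots i_k\,j_k\ldots j_2}
=\sum\nolimits_iT_{ii_2\ldots i_k}\overline{T_{ij_2\ldots j_k}}$$
with weights
$(g_2,\ldots,g_{k-1},2g_k-\frac12,g_{k-1},\ldots,g_2,2g_1-\frac12)$.

\begin{lemma}\label{reflect}
Consider all families of the form
\begin{equation}\label{W}
W_i=\sum_{i_2,\ldots,i_k}T_{ii_2\ldots i_k}\,
c_1\,x^2_{i_2}d_2\cdots d_{k-1}x^k_{i_k}\,c_k,
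\end{equation}
with $x^s$ admissible in $M_D$, $d_s\in\B(g_s)$ and $c_s\in\B(g_s-\frac14)$. Then
$$N^D(T)=\max\|W\|_2\quad\mbox{and}\quad N^D(\R T)=N^D(T)^2.$$
\end{lemma}

\begin{proof}
In \eqref{N}, write $d_1=bc_1$ and $d_k=c_ka$ with $a,b\in\B(\frac14)$. The sum
becomes $\sum_i\tr(ax_i^1b\,W_i)$. By b) with $h=\frac14$, the families $ax^1b$ fill
exactly the unit ball of $\|\cdot\|_2$. This proves the first identity.

Next, factor the matrices at the two new corners of $\R T$ as $c_k(c_k')^*$ and
$(c_1')^*c_1$. We see that the sums defining $N^D(\R T)$ are exactly the numbers
$\sum_i\tr(W_i(W_i')^*)$, with $W,W'$ of the form \eqref{W}. Their largest modulus is
$\max\|W\|_2^2$.
\end{proof}

\subsection{Squares and equilateral triangles}

Call a tile \emph{regular} if its weights are $(\frac14,\frac14,\frac14,\frac14)$ or
$(\frac13,\frac13,\frac13)$. We define a tile $T^{[2]}$ of the same shape, made of
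four copies of $T$. For a square, reflect in one side and merge at the two flat
corners, then reflect in a merged side and merge again. For a triangle, glue a
mirror image to each side. This gives the hexagon
$$H_{k_1j_1\,i_2k_2\,j_3i_3}=\sum_{i,j,k}T_{ijk}\,
\overline{T_{ij_1k_1}}\;\overline{T_{i_2jk_2}}\;\overline{T_{i_3j_3k}}$$
with weights $(\frac13,0,\frac13,0,\frac13,0)$, and we merge at its three flat corners.

\begin{proposition}\label{double}
If $T$ is regular and each side has at most $n$ indices, then
$$N^D(T)^4\le N^D(T^{[2]})\le N^{n^2D}(T)^4.$$
\end{proposition}

\begin{proof}
For a square, apply Lemmas \ref{reflect} and \ref{merge} twice. For a triangle, put
$\lambda=N^D(T)$, which we may assume to be positive. By Lemma \ref{merge} it
suffices to prove $N^D(H)=\lambda^4$. Absorb the contractions at the flat corners
into the adjacent families. The sums defining $N^D(H)$ are then
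\begin{equation}\label{hex}
\sum T_{ijk}\tr(\xi_i\eta_j\zeta_k),
\end{equation}
where
$$\xi_i=\sum_{j,k}\overline{T_{ijk}}\,z_k'\,d\,y_j',\qquad
\eta_j=\sum_{i,k}\overline{T_{ijk}}\,x_i'\,d'z_k'',\qquad
\zeta_k=\sum_{i,j}\overline{T_{ijk}}\,y_j''d''x_i'',$$
the six families are admissible, and $d,d',d''\in\B(\frac13)$.

If $\alpha,\beta\in\B(\frac1{12})$, the adjoint of $\alpha\xi\beta$ has the form
\eqref{W}. Thus $\|\alpha\xi\beta\|_2\le\lambda$. By b) with $h=\frac16$, we get
$\xi_i=\lambda\,ax_ib$ with $x$ admissible in $M_D$ and $a,b\in\B(\frac16)$. The same
applies to $\eta$ and $\zeta$. So \eqref{hex} has modulus at most
$\lambda^3N^D(T)=\lambda^4$.

For the converse, choose a maximizer for $N^D(T)$. Absorbing unitaries and a phase
into the families, we may write
$$\lambda=\sum T_{ijk}\tr\big(x_i\rho_1^{1/3}y_j\rho_2^{1/3}z_k\rho_3^{1/3}\big),
\qquad\rho_s\ge0,\quad\tr\rho_s\le1.$$
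We may also multiply each family on both sides by the support projections of the
adjacent $\rho_s$. Put
$$W_i=\sum\nolimits_{j,k}T_{ijk}\,\rho_1^{1/12}y_j\rho_2^{1/3}z_k\rho_3^{1/12}.$$
Then $\lambda=\sum_i\tr(\rho_3^{1/4}x_i\rho_1^{1/4}W_i)$, while
$\|\rho_3^{1/4}x\rho_1^{1/4}\|_2\le1$ by \eqref{oh} and $\|W\|_2\le\lambda$ by
Lemma \ref{reflect}. Equality in the Cauchy--Schwarz inequality forces
$W_i^*=\lambda\rho_3^{1/4}x_i\rho_1^{1/4}$. Cancelling the outer factors on their
supports, we find
$$\sum\nolimits_{j,k}\overline{T_{ijk}}\,z_k^*\rho_2^{1/3}y_j^*
=\lambda\,\rho_3^{1/6}x_i\rho_1^{1/6}.$$
Hence $\xi_i=\lambda\rho_3^{1/6}x_i\rho_1^{1/6}$ is allowed in \eqref{hex}. The same
argument at the other two sides allows $\eta_j=\lambda\rho_1^{1/6}y_j\rho_2^{1/6}$
and $\zeta_k=\lambda\rho_2^{1/6}z_k\rho_3^{1/6}$. With these choices \eqref{hex}
equals $\lambda^4$.
\end{proof}

Set $T^{[1]}=T$ and $T^{[2m]}=(T^{[m]})^{[2]}$. For squares, this is the array
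described in the Introduction.

\begin{theorem}\label{main}
Let $T$ be regular, with at most $n$ indices on each side. If $m$ is a power of $2$,
then
$$N(T)\ \le\ \big\|T^{[m]}\big\|_2^{1/m^2}\ \le\ n^{2/m}\,N^{n^{2m}}(T).$$
\end{theorem}

\begin{proof}
Proposition \ref{double} gives $N(T^{[m]})=N(T)^{m^2}$, so the first inequality
follows from \eqref{crude}. Each side of $T^{[m]}$ has at most $n^m$ indices, and
hence the array has at most $n^{4m}$ entries. By \eqref{crude} and Proposition
\ref{double} again,
$$\big\|T^{[m]}\big\|_2\le n^{2m}N^1(T^{[m]})\le n^{2m}N^D(T)^{m^2},$$
where $D=n^m\,n^{m/2}\cdots n^2\le n^{2m}$.
\end{proof}

\section{Computation of the norms and applications}

\subsection{Approximation}

We now match the tiles of Proposition \ref{cb} with regular ones.

\begin{proof}[Proof of Theorem A]
For $(p,q)=(\frac43,4)$, all four weights in Proposition \ref{cb} are $\frac14$.
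The inequalities and the first limit thus follow from Theorem \ref{main}.

For $(p,q)=(2,4)$ the weights are $(0,\frac38,\frac14,\frac38)$. Merge the sides
$i,j$ and reflect in the merged side. The result is a square with entries
$$\sum\nolimits_{i,j}T_{ijkl}\overline{T_{ijk'l'}}
=\tr\big(\Phi\Phi^*(e_{l'k'})e_{kl}\big)$$
in the cyclic order $k,l,l',k'$. This is the tile of $\Phi\Phi^*$. By Lemmas
\ref{merge} and \ref{reflect},
\begin{equation}\label{TT}
\|\Phi\|_{cb,2\to4}^2=\|\Phi\Phi^*\|_{cb,\frac43\to4},
\end{equation}
which gives the second limit.
\end{proof}

\begin{proof}[Proof of Theorem B]
We omit $p\to q$ from the notation. In each case we construct a regular tile $S$,
with at most $n^4$ indices on each side, such that
\begin{equation}\label{S}
N(S)=\|\Phi\|_{cb}^\nu,\qquad N^D(S)\le\|\Phi\|_{n^2D}^\nu
\end{equation}
for some $\nu\in\{\frac12,1,2\}$. Two triangles can be made regular by one
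reflection:
\begin{itemize}
\item[$\bullet$] If the weights are $\frac14,\frac38,\frac38$, reflect in the side
joining the two corners of weight $\frac38$. This gives a square.
\item[$\bullet$] If the weights are $\frac14,\frac13,\frac5{12}$ in any order, reflect
in the side joining the corners of weights $\frac14$ and $\frac5{12}$, and merge at
the flat corner. This gives an equilateral triangle.
\end{itemize}

Consider i). For $(\frac43,4)$ take $S=T$. In the other four cases $T$ has a flat
corner, and merging yields a triangle with weights $\frac14,\frac38,\frac38$ or
$\frac13,\frac13,\frac13$. So \eqref{S} follows from Proposition \ref{cb} and Lemmas
\ref{merge} and \ref{reflect}.

Consider ii). Write $\Phi(X)=\sum_{s\le n^2}K_sXK_s^*$, and let $V_{sli}=K_s(l,i)$
be the triangle with weights
$$\frac12\Big(1-\frac1q\Big),\qquad\frac12(1-\gamma),\qquad
\frac12\Big(1-\frac1{p'}\Big).$$
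Since $T_{ijkl}=\sum_sV_{sli}\overline{V_{skj}}$, the tile $\R V$ is a cyclic
relabelling of $T$, weights included. Hence $N^D(V)^2=N^D(T)$. For the listed
exponents, $(q,1/\gamma,p')$ is $(3,3,3)$ or a permutation of $(2,3,6)$. Thus $V$ is
equilateral or has weights $\frac14,\frac13,\frac5{12}$, and \eqref{S} follows again.

Theorem \ref{main} and \eqref{S} give
$$\|\Phi\|_{cb}\le\big\|S^{[m]}\big\|_2^{1/(\nu m^2)}
\le n^{16/m}\|\Phi\|_{n^{8m+2}}\le n^{16/m}\|\Phi\|_{cb}.$$
The factor $n^{16/m}$ is at most $1+\eps/2$ for a suitable $m=O(\eps^{-1}\log n)$,
and at most $n^{\eps/2}$ for a suitable $m=O(1/\eps)$. Each doubling step contracts
four arrays of size $n^{O(m)}$, so $S^{[m]}$ is computed with $n^{O(m)}$ arithmetic
operations. Its entries are sums of at most $n^{O(m^2)}$ products of $m^2$ entries
of $S$ or their conjugates. After clearing denominators, all bit lengths are thus
polynomial in $m$ and the input length. In case ii) we obtain the $K_s$ from the
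square root of the Choi matrix. Since $N$ is a norm satisfying \eqref{crude}, it
suffices to compute them to polynomially many bits.
\end{proof}

\subsection{Hardness}

For a four-index array, let $N_\theta$ be the norm \eqref{N} with weights
$g(\theta)=(\frac\theta2,\frac{1-\theta}2,\frac\theta2,\frac{1-\theta}2)$. By
Proposition \ref{cb}, it computes the cb-norm from $S_p$ to $S_{p'}$ when
$\theta=\frac2p-1$. By polar decomposition and density, we may restrict \eqref{N}
to $d_s=\rho_s^{g_s(\theta)}$, with $\rho_s$ positive definite of trace at most $1$.
Replacing $\theta$ by a complex number $z$, we obtain an array of traces $C(z)$
which is analytic and bounded on $0\le\re z\le1$. For every array $S$,
\begin{equation}\label{analytic}
\Big|\sum S_{ijkl}C_{ijkl}(z)\Big|\le N_{\re z}(S).
\end{equation}
By \eqref{oh}, $N_0(S)$ and $N_1(S)$ are at most the operator norms of $S$ regarded
as a matrix with row index $(i,j)$ and $(j,k)$ respectively. By the three lines
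theorem, $N_{1/2}(S)$ is at most the larger of these two operator norms.

\begin{proof}[Proof of Theorem C]
We encode the clique number in a biquadratic form, as in \cite{LNQY}. Take a graph
on $n$ vertices with clique number $\kappa\ge2$, and put $\eta=2(1-1/\kappa)$. For
each edge $e=\{u,v\}$ let $X_e=e_{uv}+e_{vu}$, and let $M=\sum_eX_e\ten X_e$, so that
$\|M\|\le n^2$. The Motzkin--Straus theorem \cite{MS} states that the maximum of
$4\sum_e\mu_u\mu_v$ over probability vectors $\mu$ is $\eta$. The map
$X\mapsto X^t+w\sum_eX_eX^tX_e$ has the tile
$$T(w)_{ijkl}=\delta_{ik}\delta_{jl}+w\sum\nolimits_eX_e(i,k)X_e(j,l).$$
Let $m\ge n^4$ be a power of $2$ and let $\eps=m^{-3}$. We claim that
\begin{equation}\label{claim}
1+\eps\eta\le N_\theta(T(\eps))\le1+\eps\eta+O(\eps n^4/m),
\end{equation}
where implicit constants depend only on $\theta$. Distinct possible values of $\eta$
differ by at least $2/n^2$. So the theorem follows by taking $m$ of the order of a
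large multiple of $n^6$.

For the lower bound, take $D=1$ and all four families equal to $(\sqrt{\mu_u})$,
for an optimal $\mu$. For the upper bound we may assume $\theta\le\frac12$, since
$T(w)$ is invariant under cyclic permutation of its indices.

Let $M_{st}$ be $M$ acting on the $s$-th and $t$-th factors of two copies of
$(\C^n)^{\ten m}$. Let $Y_e$ be the average of the $m$ copies of $X_e$ on
$(\C^n)^{\ten m}$. Then
\begin{equation}\label{mf}
m^{-2}\Big\|\sum_{s,t\le m}M_{st}\Big\|=\Big\|\sum_eY_e\ten Y_e\Big\|
\le\Big\|\sum_eY_e^2\Big\|\le\eta+O(n^4/m).
\end{equation}
To see the last inequality, note that the norm is attained at a permutation
invariant state. The terms with both copies of $X_e$ on one factor contribute at
most $n^2/m$. By the de Finetti theorem of \cite{CKMR}, the two-body marginal of the
state is within $O(n^2/m)$ in trace norm of a mixture of states $\sigma\ten\sigma$.
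Finally, $\tr(M(\sigma\ten\sigma))\le4\sum_e\sigma_{uu}\sigma_{vv}\le\eta$.

Now let $\re w\ge0$ and $|w|=O(\eps)$. Up to relabelling rows and columns, each of
the two matrices associated with $T(w)^{[m]}$ is a product, in some order, of the
$m^2$ operators $1+w_{st}M_{st}$, where $w_{st}\in\{w,\overline w\}$. With
$\delta=\eps m^2n^2\le1$, such a product equals
$$1+iH+(\re w)\sum\nolimits_{s,t}M_{st}+O(\delta^2),$$
where $H$ is Hermitian and $\|H\|=O(\delta)$. We have $\|1+iH\|=1+O(\delta^2)$ and
$\delta^2/m^2=\eps n^4/m$. Since
$N_{1/2}(T(w))^{m^2}=N_{1/2}(T(w)^{[m]})$, estimate \eqref{mf} yields
\begin{equation}\label{mid}
N_{1/2}(T(w))\le\exp\big(\eta\re w+O(\eps n^4/m)\big).
\end{equation}
If $w$ is purely imaginary, the same bound holds for $N_0(T(w))$, which is at most
$\|1+wM\|=1+O(\eps^2n^4)$.

On the strip $0\le\re z\le\frac12$, the function
$\varphi(z)=\tan(\pi z/2)/\tan(\pi\theta/2)$ is bounded and has nonnegative real
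part. It is purely imaginary on $\re z=0$, and $\varphi(\theta)=1$. By
\eqref{analytic} and the two bounds just obtained, the bounded analytic function
$$e^{-\eps\eta\varphi(z)}\sum T(\eps\varphi(z))_{ijkl}\,C_{ijkl}(z)$$
has modulus at most $\exp(O(\eps n^4/m))$ on the boundary of this strip. The same
then holds at $z=\theta$, which proves \eqref{claim}.
\end{proof}

\subsection{Applications I. Classical channels}

Glue the $m\times m$ square to its mirror image along the whole boundary. The result
is a sphere covered by $2m^2$ tiles, and $Z_m(\Phi)$ is the full contraction of this
network. In each tile, join the corner between $i,j$ to the corner between $k,l$.
We obtain a connected planar graph $(V,E)$ with $|E|=2m^2$ and $|V|=m^2+O(m)$. It
consists of two patches of a square lattice, glued along $O(m)$ vertices.

Let $K$ be a symmetric kernel on $[n]$ with positive entries, and let
$Af(k)=\frac1n\sum_iK(k,i)f(i)$. The diagonal is completely contractively
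complemented in $S_p^n$, so we may regard $A$ as the map with tile
$\frac1n\delta_{ij}\delta_{kl}K(k,i)$. All indices around a vertex of $V$ must then
agree. Therefore
\begin{equation}\label{spin}
Z_m(A)=n^{|V|-|E|}\;\E_\sigma\prod_{uv\in E}K(\sigma_u,\sigma_v),
\end{equation}
where the $\sigma_v$ are independent and uniform. Normalizing the traces multiplies
the $\frac43\to4$ norm by $n^{1/2}$. Hence Theorem A gives
\begin{equation}\label{pressure}
\log\|A:L_{4/3}\to L_4\|_{cb}
=\frac12\lim_m\frac1{|V|}\log\E_\sigma\prod_{uv\in E}K(\sigma_u,\sigma_v).
\end{equation}
As $K$ is positive, deleting $O(m)$ edges does not affect the limit. It is thus the
usual thermodynamic limit on $\mathbb Z^2$ with free boundary conditions.

\begin{proof}[Proof of Corollary A1]
Since $Z_m$ is multiplicative under tensor products, we may assume $k=1$. By
\eqref{TT}, the required logarithm is half of \eqref{pressure} for the kernel
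$K(\sigma,\sigma')=1+w\sigma\sigma'$, $w=r^2$. Onsager's formula \cite{O} states that
the limit in \eqref{pressure} is then
$$\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\log\Big[(1+w^2)^2-2w(1-w^2)(\cos s+\cos t)\Big]\,ds\,dt.$$
Dividing by $4$ gives the assertion.
\end{proof}

\subsection{Applications II. The depolarizing channel}

Here we use the loop representation of the Potts model \cite{BKW}.

\begin{proof}[Proof of Corollary A2]
The tile of $\Delta_r$ is
$r\,\delta_{jk}\delta_{li}+\frac{1-r}n\,\delta_{ij}\delta_{kl}$. Expand the product
over all tiles, and let $F\subset E$ be the set of edges where the first term is
chosen. The Kronecker symbols form closed loops, each of which contributes a factor
$n$. These loops bound a thin neighbourhood of the graph $(V,F)$. If that graph has
$c(F)$ components, Euler's formula shows that there are $2c(F)+|F|-|V|$ loops. Thus
\begin{align*}
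Z_m(\Delta_r)&=n^{-|V|-|E|}\sum_{F\subset E}(rn^2)^{|F|}(1-r)^{|E|-|F|}\,n^{2c(F)}\\
&=n^{-|V|-|E|}(1-r)^{|E|}\sum_{\sigma\in[n^2]^V}
\exp\Big(\beta\sum_{uv\in E}\delta_{\sigma_u\sigma_v}\Big).
\end{align*}
Take the $|E|$-th root, let $m\to\infty$, and multiply by $n^{1/2}$ to normalize the
traces. The formula follows from Theorem A.

For $Q>4$ the Potts transition at $e^\beta=1+\sqrt Q$ is of first order \cite{DGHMT},
so $\psi_Q$ is not differentiable there, see \cite[Chapter 4]{G}. With $Q=n^2$, this
point corresponds to $r=1/(n+1)$.
\end{proof}

\end{document}
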